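\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bg}{\mathbf g}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\qu}{/\!\!/}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Non-abelian wall crossing for the Chen-Ruan ring]{Wall crossing for the Chen-Ruan cohomology ring of non-abelian symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

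\begin{abstract}
We prove a wall crossing formula for the Chen-Ruan product of symplectic quotients by an arbitrary compact Lie group, with no genericity condition on the wall. When the infinite stabilizers on the wall are connected, the jump is a sum of residues of products of twisted forms, as in the formula of Chen and Hu for the circle. These forms depend only on weights and roots, although the product counts non-commuting elements of finite groups. We also show that no formula in terms of the fixed points of a maximal torus holds in general.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we compute the change of the Chen-Ruan product of a symplectic quotient across a wall, for every compact Lie group and with no condition on the points lying on the wall. The change is a sum of residues over the strata of points with infinite stabilizer. When those stabilizers are connected, each residue is that of a product of \emph{twisted forms}, which are written down from weights and roots alone.

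The Chen-Ruan ring was introduced in \cite{CR}. Chen and Hu \cite{CH} described it for abelian orbifolds by means of twist factors, which are formal fractional powers of Thom classes. Their main theorem \cite[Theorem 4.3]{CH} is an orbifold analogue of Kalkman's formula \cite{Ka}. For a circle action, it expresses the jump of the $3$-point function as an integral over the fixed points on the wall. The integrand is a product of three twisted forms divided by the equivariant Euler class. They left the non-abelian case open.

Torus quotients are also treated in \cite{BCS,GHK}. For general groups the obstruction bundle was identified by Jarvis, Kaufmann and Kimura \cite{JKK} and by Edidin, Jarvis and Kimura \cite{EJK}. This gives the product once all finite stabilizers and their fixed sets are known. There are wall crossing theorems for non-abelian groups in quantum cohomology, under conditions on the wall. Gonz\'alez and Woodward \cite{GW} quantize Kalkman's formula for projective varieties, in the setting where the master space has no strictly semistable points. Gu, Yu and Yu \cite{GYY} treat simple walls between smooth projective quotients.

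A general group presents two difficulties. First, the product involves elements which do not commute, and so lie in no torus. Second, the stabilizers on a wall may have any dimension and their strata may be nested. One cannot in general remove this by perturbing the levels, since they must remain invariant.

After reviewing the theory in \S\ref{cr}, we deal with the first difficulty in \S\ref{lin}. For a representation of a connected group we define twisted forms, and we show that their ordinary product computes the Chen-Ruan product of every regular quotient. The proof trades orbifold points for ordinary insertions on a space of quasimaps. This idea comes from the work of Agnihotri--Woodward, Belkale and Teleman--Woodward on products of conjugacy classes \cite{AW,Be,TW}. The residue formula for quasimaps that we then need is a variant of those in \cite{BZ,CCP,KOUY,On}, and its proof uses the fixed loci studied by Webb \cite{We}.

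In \S\ref{wall} we deal with the second difficulty. We reduce an arbitrary wall to linear ones by following Kirwan's partial desingularization \cite{K2,MS}. Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} used this desingularization to study ordinary pairings. In our setting each blow-up contributes the constant term of an equivariant integral over its linear model. Write $\langle a_1,\dots,a_n\rangle_{X_p}$ for the integral over $X_p=\mu^{-1}(p)/G$ of the Chen-Ruan product of the classes induced by $a_1,\dots,a_n$. The main theorem is the following.

\medskip
\noindent{\bf Theorem \ref{main}.}
\emph{Let $G$ be a compact Lie group and $M$ a Hamiltonian $G$-manifold with proper moment map $\mu$. Let $p,q\in\mf g^*$ be nonzero and invariant, and suppose that the segments $(0,p]$ and $(0,q]$ consist of regular values. Let $a_1,\dots,a_n\in H^*_{G,CR}(M)$, and let $F$ run over the centres of the partial desingularization of $\mu^{-1}(0)/G$. Then}
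$$\langle a_1,\dots,a_n\rangle_{X_q}-\langle a_1,\dots,a_n\rangle_{X_p}
=\sum_F\sum_{(\bg)}\int_{F_\bg}\CT\big(\Res^{K_\bg}_q-\Res^{K_\bg}_p\big)
\frac{a_{1,g_1}\cdots a_{n,g_n}\Theta_\bg}{e(N^\bg)}.$$
\emph{If every infinite stabilizer on $\mu^{-1}(0)$ is connected, this difference equals}
$$\sum_F\int_F\CT\,(\Tr_q-\Tr_p)\big(\tilde i_F(a_1)\cdots\tilde i_F(a_n)\big).$$

Here $N$ is the bundle of symplectic slices along $F$, $\Theta_\bg$ is the obstruction class of a tuple $\bg$, and $\CT$ is a constant term. The operators $\Res$ and $\Tr$ are a Jeffrey--Kirwan residue and a finite sum of such residues, and $\tilde i_F(a)$ is the twisted form of $a$. The finite stabilizers are unrestricted in the second formula, and they do not appear in it. For $G=S^1$ it is the theorem of Chen and Hu.

One might hope for a formula, valid for all $M$, which is a sum over the fixed points of a maximal torus of $G$. In \S\ref{ex} we prove that there is none. The same example shows that the hypothesis of the second formula cannot be dropped.

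\section{Chen-Ruan cohomology theory for symplectic quotients}\label{cr}

\subsection{Twisted sectors}
Cohomology has rational coefficients. Orbifolds need not be effective, and all integrals are orbifold integrals. Let $M$ be a Hamiltonian $G$-manifold with an invariant compatible almost complex structure. We normalize moment maps so that a torus acting linearly with weights $w_j$ has moment map $\sum|v_j|^2w_j$.

For a tuple $\bg=(g_1,\dots,g_n)$ in $G$, let $M^\bg$ be its fixed set and $Z(\bg)$ its centralizer. If $p$ is an invariant regular value, the multisectors of $X_p=M\qu_pG$ are the orbifolds $M^\bg\qu_pZ(\bg)$. Put
$$H^*_{G,CR}(M)=\bigoplus_{(g)}H^*_{Z(g)}(M^g),$$
where the sum is over conjugacy classes of elements of finite order. We write $a_g$ for the component of $a$ at $g$. Restriction gives the Kirwan map $\kappa_p:H^*_{G,CR}(M)\to H^*_{CR}(X_p)$.

\subsection{Obstruction bundles and products}\label{ob}
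Call $\bg$ \emph{closed} if it generates a finite group and $g_1\cdots g_n=1$. Let $\mc C$ be $\PP^1$ with orbifold points of order $r$ at $s_1,\dots,s_n\in\C$, where all $g_i^r=1$. A representation $E$ of $\langle\bg\rangle$ defines a flat bundle on $\mc C$, and we put $\Ob_\bg(E)=H^1(\mc C,E)$. This applies fibrewise to equivariant bundles on $M^\bg$. In rational $K$-theory \cite{JKK,EJK},
\begin{equation}\label{log}
\Ob_\bg(E)=\sum_iL_{g_i}(E)-E+E^\bg,\qquad L_g(E)=\sum_{0\le c<1}c\,E_{g=e^{2\pi ic}}.
\end{equation}
Let $\Theta_\bg$ be the equivariant Chern class of $\Ob_\bg(TM-\mf g_\C)$ whose index is the rank of this virtual bundle. On a multisector it is the Euler class of the obstruction bundle. Define
\begin{equation}\label{npt}
\langle a_1,\dots,a_n\rangle_{X_p}=\sum_{(\bg)}\int_{M^\bg\qu_pZ(\bg)}a_{1,g_1}\cdots a_{n,g_n}\Theta_\bg,
\end{equation}
summing over conjugacy classes of closed tuples. For $n=3$ this is the definition of $\langle\kappa_pa_1\cup\kappa_pa_2,\kappa_pa_3\rangle$.

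For every $n$, \eqref{npt} is the integral of $\kappa_pa_1\cup\dots\cup\kappa_pa_n$ over the untwisted sector. Indeed, put $h=g_1g_2$, $\bg'=(g_1,g_2,h^{-1})$ and $\bg''=(h,g_3,\dots,g_n)$. By \eqref{log},
$$\Ob_\bg(E)=\Ob_{\bg'}(E)+\Ob_{\bg''}(E)+(E^h-E^{\bg'}-E^{\bg''}+E^\bg).$$
For $E=TX_p$ the last term is the excess bundle of the two multisectors over the sector of $h$. The claim follows by induction from the excess intersection formula.

\subsection{Residues}\label{res}
Until the end of \S\ref{lin}, $K$ is a compact connected group with maximal torus $T$, lattice $\Lambda=\ker(\exp:\mf t\to T)$, roots $\Delta$ and Weyl group $W$. We fix positive roots, with Borel subgroup $B\subset K_\C$. For $g\in T$ let $W_g$ be its stabilizer in $W$, and $\Delta_g$ the roots of the possibly disconnected group $Z(g)$.

Let $V$ be a unitary representation of $K$. Let $U$ be the group of its unitary automorphisms commuting with $K$, and $A$ a maximal torus of $U$. Then $V=\bigoplus\C_j$, where $T\times A$ acts on $\C_j$ with weight
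$$\ell_j=w_j(u)+x_j,\qquad u\in\mf t.$$
Thus $e(V)=\prod\ell_j$. Let $\theta$ be an invariant regular value and $X=V\qu_\theta K$. If the $w_j$ do not span $\mf t^*$, then $X$ is empty and all residues below vanish. Otherwise, everything depends only on the position of $\theta$ relative to the hyperplanes spanned by weights. So we may take $\theta$ to be a character. Then $X=[V^{ss}/K_\C]$ and all semistable points are stable.

The orbifold $X$ is proper over $\operatorname{Spec}\C[V]^K$, so the circle of scalars in $A$ has compact fixed set on $X$. Whenever this circle has compact fixed set, we define equivariant integrals by localization. They are rational functions, whose denominators are products of linear forms not vanishing on the circle. They commute with proper push-forward and with restriction to subtori containing the circle. In this sense \eqref{npt} is defined for $X$ and takes values in $\Q(\mf a)$.

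Call $\xi\in\mf t^*$ \emph{generic} if it lies in no proper subspace spanned by some of the $w_j$. For a polynomial $f(u,x)$ and integers $m_j\ge0$, put
$$\Res_\xi\frac f{\prod\ell_j^{m_j}}=\int_{(\bigoplus\C_j^{m_j})\qu_\xi T}f .$$
This is well defined, because a coordinate hyperplane has class $\ell_j$. It is the equivariant Jeffrey--Kirwan residue \cite{JK}. Partial fractions reduce it to the case where the $w_j$ with $m_j>0$ are independent. It is then zero unless they form a basis whose cone contains $\xi$. In that case it is $|\det(w_j)|^{-1}$ times the coefficient of $\prod\ell_j^{-1}$, with these $\ell_j$ taken as coordinates.

\subsection{Martin's formula}
We need the following form of the integration formula of Martin \cite{Ma}.

\begin{lemma}\label{martin}
Let $g\in T$, and let $O$ be a product of two coadjoint orbits of $Z=Z(g)$ through rational points, with moment map $\mu_O$. The integral of $c\in H^*_{Z\times A}(O)$ over the $O$-bundle on $V^g\qu_\theta Z$ is
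$$\frac1{|W_g|}\sum_{o\in O^T}\Res_{\xi-\epsilon\mu_O(o)}\frac{c|_o\prod_{\alpha\in\Delta_g}\alpha}{e(T_oO)\,e(V^g)}.$$
Here $\epsilon>0$ is small, and $\xi$ is then any point sufficiently near $\theta$ for which all $\xi-\epsilon\mu_O(o)$ are generic.
\end{lemma}

\begin{proof}
Scale the symplectic form of $O$ by $\epsilon$ and put $M'=V^g\times O$, with moment map $\mu'$. The Hilbert--Mumford criterion on $V^g$ involves finitely many cones, and semistable points are stable. So for small $\epsilon$ a point of $M'$ is semistable exactly when its first component is. Hence $M'\qu_\theta Z$ is the bundle in question.

Move $\xi$ slightly into general position, which changes no residue. By the same argument, $\mu'^{-1}(\xi)/T$ is a $Z/T$-bundle over $M'\qu_\theta Z$, and its fibre has Euler characteristic $|W_g|$. It is also the transverse zero set in $M'\qu_\xi T$ of the component of $\mu'$ orthogonal to $\mf t$. Martin's argument pushes forward along these two proper maps, so it applies equivariantly and gives
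$$\int_{M'\qu_\theta Z}c=\frac1{|W_g|}\int_{M'\qu_\xi T}c\prod_{\Delta_g}\alpha .$$
Each pair $\pm\alpha$ occurs at most twice among the weights of $T_oO$, so $e(T_oO)$ divides $\prod_{\Delta_g}\alpha$. Comparing restrictions to fixed points, we obtain
$$c\prod\alpha=\sum_oi_{o*}\Big(\frac{c|_o\prod\alpha}{e(T_oO)}\Big)\quad\text{in }H^*_{T\times A}(O).$$
The quotient of $V^g\times\{o\}$ at $\xi$ is $V^g\qu_{\xi-\epsilon\mu_O(o)}T$, and the lemma follows.
\end{proof}

In particular, taking $g=1$ and $O$ a point, we have
\begin{equation}\label{resK}
\int_Xc=\Res^K_\theta\frac c{e(V)},\qquad\text{where }\Res^K_\theta f:=\frac1{|W|}\Res_\xi\Big(f\prod_\Delta\alpha\Big)
\end{equation}
and $\xi$ is generic and near $\theta$.

\section{Twisted forms for linear quotients}\label{lin}

\subsection{Twist factors}
Let $\mf z$ be the centre of $\mf k$, and let $\bar\eta\in\mf z$ be the projection of $\eta\in\mf t$ along $[\mf k,\mf k]$. We use formal symbols $Q^d$, $d\in\mf z_\Q$, with $Q^dQ^{d'}=Q^{d+d'}$. For each conjugacy class of finite order, choose a representative $g=\exp\eta$ with $\eta\in\mf t_\Q$ in the closed alcove:
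\begin{equation}\label{alcove}
0\le\alpha(\eta)\le1\quad\text{for all }\alpha>0 .
\end{equation}
For $g=1$ we take $\eta=0$.

\begin{defn}
The \emph{twist factor} of any $\eta\in\mf t_\Q$ is
$$t(\eta)=Q^{\bar\eta}\prod_{\alpha\in\Delta}\alpha^{\lfloor\alpha(\eta)\rfloor}\prod_j\ell_j^{-\lfloor w_j(\eta)\rfloor}.$$
For $g=\exp\eta$ as chosen above, the \emph{twisted form} of $a\in H^*_{Z(g)}(V^g)=\Q[\mf t]^{W_g}$ is
$$\tilde i(a)=\frac1{|W_g|}\sum_{\sigma\in W}\sigma\big(a\,t(\eta)\big).$$
We extend $\tilde i$ linearly to $H^*_{K,CR}(V)$.
\end{defn}

The poles of $t(\eta)$ along the roots are simple, so they cancel in the sum over $W$. Hence $\tilde i(a)$ has only the $\ell_j$ as denominators. So has $t(\lambda)$ for $\lambda\in\Lambda$, since
\begin{equation}\label{tlambda}
t(\lambda)=(-1)^{\sum_{\alpha>0}\alpha(\lambda)}Q^{\bar\lambda}\prod\ell_j^{-w_j(\lambda)} .
\end{equation}

Identify $\mf k$ with $\mf k^*$ by a rational invariant inner product, and fix a generic $\xi_0$. For $\lambda\in\Lambda$ put
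$$\xi_\lambda=\theta-\epsilon\lambda+\epsilon'\xi_0,\qquad 0<\epsilon'\ll\epsilon\ll1,$$
where the constants depend on $\lambda$. If $\theta$ is itself generic, one may simply take $\xi_\lambda=\theta$. For a finite sum $f=\sum f_dQ^d$ with $f_d\in\Q[\mf t\oplus\mf a][e(V)^{-1}]$, define
\begin{equation}\label{trace}
\Tr_\theta f=\frac1{|W|}\sum_{\lambda\in\Lambda}\Res_{\xi_\lambda}\Big[f\,t(\lambda)\frac{\prod_\Delta\alpha}{e(V)}\Big]_{Q^0},
\end{equation}
where $[\ ]_{Q^0}$ is the coefficient of $Q^0$. The sum is finite by the next lemma.

\begin{lemma}\label{finite}
Given $d$ and $k\ge0$, there are only finitely many $\lambda\in\Lambda$ with $\bar\lambda=d$ such that $\xi_\lambda$ lies in the cone spanned by $\{w_j:w_j(\lambda)\ge-k\}$.
\end{lemma}

\begin{proof}
Some basis chosen from these weights has $\xi_\lambda$ in its open cone. There are finitely many bases, so we may fix it. Write $\theta=\sum b_jw_j$ and $\lambda=\sum c_jw_j$ in this basis. Then $b_j\ge0$, and $c_j\le0$ whenever $b_j=0$. Since $\sum b_jw_j(\lambda)=\theta(d)$, the numbers $w_j(\lambda)$ with $b_j>0$ are bounded. If $b_j=0$, then $c_jw_j(\lambda)\le k|c_j|$. Hence $|\lambda|^2=\sum c_jw_j(\lambda)\le\mathrm{const}\cdot|\lambda|$.
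\end{proof}

\subsection{Quasimaps}
For $d\in\mf z_\Q$ and $k\ge0$, let $\mc Q_{d,k}$ be the stack of pairs $(P,\phi)$ of the following kind. The $K_\C$-bundle $P$ on $\PP^1$ has $\deg\chi(P)=\chi(d)$ for all characters $\chi$. The section $\phi$ of $P(V)(k\infty)$ is generically semistable. The torus $A$ acts on $\phi$, and $\C^*$ acts by rotating $\PP^1$. The proof of the next lemma follows \cite{CKM}.

\begin{lemma}
The stack $\mc Q_{d,k}$ is Deligne--Mumford, separated and of finite type. The scalar circle has compact fixed set on it.
\end{lemma}

\begin{proof}
Automorphism groups embed in stabilizers of stable points, so they are finite. By Grothendieck's theorem, $P$ is induced by some $\lambda\in\Lambda$. The nonzero components of $\phi$ have $w_j(\lambda)\ge-k$. By stability, $\theta$ is interior to the cone of these weights. Together with $\theta(\lambda)=\theta(d)$ this bounds $\lambda$, so the stack is of finite type.

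Homogeneous generators of $\C[V]^K$, of degrees $n_i>0$, give a map from $\mc Q_{d,k}$ to $\bigoplus H^0(\mc O(kn_i))$. The scalars fix only the origin of the target, so it suffices to show that this map is proper. Consider a pair over the fraction field of a discrete valuation ring $R$, whose image extends over $R$. For a proper map of Deligne--Mumford stacks in characteristic zero, the lift in the valuative criterion exists after taking a root of the uniformizer \cite{BV}. Apply this to $X\to\operatorname{Spec}\C[V]^K$ at the generic point of the special fibre of $\PP^1_R$. After taking a root of the uniformizer of $R$, the pair extends uniquely to the complement of finitely many closed points. Bundles with reductive structure group extend across closed points of a regular surface \cite[Th\'eor\`eme 6.13]{CS}. Sections and isomorphisms extend by Hartogs' theorem.
\end{proof}

Over a finite type open substack of the smooth stack of bundles, represent $R\Gamma(P(V)(k\infty))$ by a complex of vector bundles $E_0\to E_1$. One may take $E_0=H^0(P(V)(k'\infty))$ with $k'\gg k$. Then $\mc Q_{d,k}$ is the zero set of an equivariant section of $E_1$ on a smooth Deligne--Mumford open substack of the total space of $E_0$. The localized Euler class of this section is the virtual class $[\mc Q_{d,k}]$. It does not depend on the choice of complex.

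A $W$-invariant polynomial $f(u,x)$ defines a characteristic class of the fibre of $P$ at a point of $\PP^1$. In $A$-equivariant cohomology this class does not depend on the point, and we denote it by $f$.

\subsection{Multisectors as quasimaps}

\begin{prop}\label{hecke}
Let $a_i\in H^*_{Z(g_i)}(V^{g_i})$, where $g_i=\exp\eta_i$ are among the chosen representatives. Let $m\ge0$ be an integer with $m\ge w_j(\eta_i)$ for all $i,j$. Put $k=mn$ and $d=-\sum\bar\eta_i$. Then
$$\langle a_1,\dots,a_n\rangle_X=\int_{[\mc Q_{d,k}]}Q^d\,e(V)^k\,\tilde i(a_1)\cdots\tilde i(a_n).$$
\end{prop}

\begin{proof}
\emph{Step 1: constant maps.} Let $\zeta=s-s_i$ be the coordinate at $s_i$. A $K_\C$-bundle $\mc P$ on $\mc C$ has \emph{type $g_i$} at $s_i$ if, in a suitable frame, the sections of $\mc P(V)$ are the functions $\psi$ of $\zeta^{1/r}$ with $\psi(e^{2\pi i/r}\zeta^{1/r})=g_i\psi(\zeta^{1/r})$. A change $\gamma$ of such frames satisfies $\gamma(e^{2\pi i/r}\zeta^{1/r})=g_i\gamma(\zeta^{1/r})g_i^{-1}$. Thus $\gamma(0)\in Z(g_i)_\C$, and $\mc P$ determines a $Z(g_i)_\C$-torsor at $s_i$.

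Let $\mc Y$ be the stack of pairs $(\mc P,\psi)$ where $\mc P$ has these types, every $\chi(\mc P)$ has degree zero, and $\psi$ is a generically semistable section of $\mc P(V)$. Some semi-invariant $h$, of weight a positive multiple of $\theta$, has $h(\psi)\not\equiv0$. As a section of a line bundle of degree zero, $h(\psi)$ vanishes nowhere. So $\psi$ maps $\mc C$ into an open part of $X$ with affine coarse space, and is constant on coarse spaces. Conversely, constant maps have degree zero. Hence $\mc Y$ is the moduli stack of constant maps $\mc C\to X$ of the given types. It is the union of the multisectors occurring in \eqref{npt}, and $a_i$ is a characteristic class of the torsor at $s_i$.

The complex $R\Gamma(\mc P(V))$ gives $\mc Y$ a virtual class as above. Since $\mc Y$ is smooth, this is the Euler class of the cokernel of $H^1(\ad\mc P)\to H^1(\mc P(V))$. By the exact sequence $0\to\ad\mc P\to\mc P(V)\to\psi^*TX\to0$, the cokernel is $H^1(\psi^*TX)$. Therefore
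$$\langle a_1,\dots,a_n\rangle_X=\int_{[\mc Y]}a_1\cdots a_n .$$

\emph{Step 2: removing the orbifold points.} Fix $i$ and drop it from the notation. Let $B_g$ be the Borel subgroup of the identity component of $Z(g)_\C$ with roots
$$\{\alpha>0:\alpha(\eta)=0\}\cup\{\alpha<0:\alpha(\eta)=-1\}.$$
These are the roots of $\Delta_g$ which are positive on $\eta'-\eta$, for $\eta'$ interior to the alcove. Consider the formal changes of frame with $\gamma(0)\in B_g$. Factoring $\gamma(0)^{-1}\gamma$ in the big cell shows that this group is generated by $T_\C[[\zeta]]$ and the root subgroups with parameters in
$$\zeta^{\alpha(\eta)}\C[[\zeta]]\quad(\alpha>0),\qquad\zeta^{1+\alpha(\eta)}\C[[\zeta]]\quad(\alpha<0).$$
So $\gamma\mapsto\zeta^{-\eta}\gamma\zeta^{\eta}$ identifies it with $\{\gamma\in K_\C[[\zeta]]:\gamma(0)\in B\}$. The same holds with coefficients in any $\C$-algebra.

Regluing by $\zeta^{-\eta_i}$ at each $s_i$ is therefore an isomorphism of stacks (compare \cite{TW}). It takes bundles $\mc P$ as in Step 1, with reductions to the $B_{g_i}$, to bundles $P$ of degree $d$ on $\PP^1$ with reductions to $B$ at the $s_i$. It preserves the associated $T_\C$-torsors at the $s_i$. Sections $\psi$ correspond to meromorphic sections $\phi=\zeta^{-\eta_i}\psi$ whose $j$-th component has order at least $-\lfloor w_j(\eta_i)\rfloor$ at $s_i$. These form a subsheaf of $P(V)(m\sum s_i)\cong P(V)(k\infty)$. Its quotient at $s_i$ is a vector bundle $R_i$ on the stack, with
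$$e(R_i)=\prod_j\ell_j^{\,m-\lfloor w_j(\eta_i)\rfloor}.$$

Let $\hat{\mc Y}\to\mc Y$ and $\hat{\mc Q}\to\mc Q_{d,k}$ be the bundles of reductions, with the pulled back virtual classes. Then $\hat{\mc Y}$ is closed in $\hat{\mc Q}$. The complex $R\Gamma(\mc P(V))$ is represented by $E_0\to E_1\oplus\bigoplus R_i$, so $[\hat{\mc Y}]$ pushes forward to $\prod e(R_i)\cap[\hat{\mc Q}]$.

\emph{Step 3: pushing forward.} The variety $Z(g)_\C/B_g$ has Euler characteristic $|W_g|$. So we may integrate over $[\hat{\mc Y}]$ in place of $[\mc Y]$, provided that we multiply each $a$ by
$$\frac1{|W_g|}\prod_{\alpha<0,\ \alpha(\eta)=0}\alpha\prod_{\alpha>0,\ \alpha(\eta)=1}\alpha .$$
Integration over a fibre $K_\C/B$ sends $f$ to $\sum_\sigma\sigma(f/\prod_{\alpha<0}\alpha)$. By \eqref{alcove}, the displayed class divided by $\prod_{\alpha<0}\alpha$ is $|W_g|^{-1}\prod_\Delta\alpha^{\lfloor\alpha(\eta)\rfloor}$. Thus the point $s_i$ contributes $Q^{-\bar\eta_i}e(V)^m\,\tilde i(a_i)$, as required.
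\end{proof}

\subsection{Abelianization}
Formulas of the following type appear in \cite{BZ,CCP,KOUY,On}. We give a proof because we must allow non-compact orbifold quotients, disconnected centralizers, and values $\theta$ which are singular for $T$.

\begin{prop}\label{abel}
For every $W$-invariant polynomial $f$,
$$\int_{[\mc Q_{d,k}]}f=\Tr_\theta\big(Q^{-d}e(V)^{-k}f\big).$$
\end{prop}

\begin{proof}
We evaluate $f$ at $0\in\PP^1$ and apply virtual localization \cite{GP} to the rotation, whose equivariant parameter we call $z$. After passing to a sufficiently divisible cover of $\C^*$, the fixed locus is the stack of equivariant pairs.

An equivariant bundle on $\C$ is given by some $\nu\in\mf t_\Q$. Its invariant sections are $s^\nu v$, where $v$ lies in
$$V_\nu=\bigoplus_{w_j(\nu)\in\Z_{\ge0}}\C_j .$$
Its restriction to $\C^*$ is determined by $g=\exp\nu$ and has automorphism group $Z(g)_\C$. The automorphisms which extend over $0$ form the parabolic subgroup $P_\nu$ of the identity component whose roots satisfy $\alpha(\nu)\in\Z_{\ge0}$. Near $\infty$ we have likewise some $\nu'$ with $\exp\nu'=g$. The corresponding space $V'_{\nu'}$ has the weights with $w_j(\nu')\in\Z_{\le k}$, and the group $P'_{\nu'}$ has the roots with $\alpha(\nu')\in\Z_{\le0}$. The difference $\lambda=\nu-\nu'$ lies in $\Lambda$, and the degree condition is $\bar\lambda=d$.

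The fixed locus is thus a disjoint union of pieces, indexed by the class of $g$ and the orbits $W_g\nu$ and $W_g\nu'$. For one piece, the stack of equivariant bundles is $[O/Z(g)_\C]$, where
$$O=Z(g)_\C/P_\nu\times Z(g)_\C/P'_{\nu'}$$
is the product of the coadjoint orbits through $\nu$ and $-\nu'$. The invariant part of the \v Cech complex of $P(V)(k\infty)$ is $V_\nu\oplus V'_{\nu'}\to V^g$. It is quasi-isomorphic to $V^g\to V^g/V_\nu\oplus V^g/V'_{\nu'}$. So the piece is the zero set of a section of $V^g/V_\nu\oplus V^g/V'_{\nu'}$ on the $O$-bundle over $V^g\qu_\theta Z(g)$, and its virtual class is the localized Euler class.

The virtual tangent bundle is $R\Gamma(P(V)(k\infty))-R\Gamma(\ad P)$. We read off its weights from the \v Cech complexes. For $b-b'\in\Z$, let
$$\Gamma(\ell;b,b')=\prod_{c\in b+\Z}(\ell+cz)^{[c\le b]+[c\ge b']-1},$$
where a bracket is $1$ if its condition holds and $0$ otherwise. This product is finite. Put
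$$I_{\nu,\nu'}=f(u+\nu z)\,\frac{\prod_{\alpha\in\Delta}\Gamma(\alpha;\alpha(\nu),\alpha(\nu'))}{\prod_j\Gamma(\ell_j;w_j(\nu),w_j(\nu')-k)} .$$
The factors with $c\ne0$ give the inverse Euler class of the virtual normal bundle, and we expand them at $z=\infty$. The factors with $c=0$ give
$$e(V^g/V_\nu)\,e(V^g/V'_{\nu'})\,\frac{\prod_{\Delta_g}\alpha}{e(T_oO)\,e(V^g)},\qquad o=(\nu,-\nu').$$
Since $\mu_O(o)=\lambda$, Lemma \ref{martin} shows that the piece contributes $|W_g|^{-1}\sum\Res_{\xi_\lambda}I_{\nu,\nu'}$, summed over the two orbits. This remains true if the piece is empty. Averaging over the $|W|/|W_g|$ conjugates of $g$ in $T$, we find that the equivariant integral is
\begin{equation}\label{sum}
\frac1{|W|}\sum_{\bar\lambda=d}\ \sum_{\nu\in\mf t_\Q}\Res_{\xi_\lambda}I_{\nu,\nu-\lambda},
\end{equation}
provided that only finitely many terms are nonzero.

Pairing $\alpha$ with $-\alpha$, the product over roots in $I_{\nu,\nu-\lambda}$ telescopes to $D_\lambda(u+\nu z)$, where
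$$D_\lambda(u)=\prod_{\alpha>0}(-1)^{\alpha(\lambda)+1}\alpha(u)\,\alpha(u-\lambda z)$$
is a polynomial. So the inner sum in \eqref{sum} is exactly what the above computation gives for the group $T$, the level $\xi_\lambda$, the degree $\lambda$ and the insertion $fD_\lambda$. The corresponding quasimap stack is
$$\Big(\bigoplus_jH^0(\mc O(w_j(\lambda)+k))\otimes\C_j\Big)\qu_{\xi_\lambda}T .$$
It is empty for almost all $\lambda$ by Lemma \ref{finite}, and it has finitely many fixed components. This proves the required finiteness. Its virtual class is the Euler class of $\bigoplus H^1(\mc O(w_j(\lambda)+k))\otimes\C_j$. At $z=0$ the inner sum therefore becomes
$$(-1)^{\sum_{\alpha>0}\alpha(\lambda)}\Res_{\xi_\lambda}\frac{f\prod_\Delta\alpha}{\prod_j\ell_j^{w_j(\lambda)+k+1}} .$$
Comparing with \eqref{tlambda} and \eqref{trace} finishes the proof.
\end{proof}

\subsection{Ring isomorphism}
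Propositions \ref{hecke} and \ref{abel} together give the following.

\begin{theorem}\label{linear}
For every invariant regular value $\theta$ and all $a_1,\dots,a_n\in H^*_{K,CR}(V)$,
$$\langle a_1,\dots,a_n\rangle_{V\qu_\theta K}=\Tr_\theta\big(\tilde i(a_1)\cdots\tilde i(a_n)\big)\quad\text{in }\Q(\mf a).$$
\end{theorem}

Let $\mc R$ be the $\Q$-algebra generated by the twisted forms under ordinary multiplication. It does not depend on $\theta$.

\begin{corollary}
If $X=V\qu_\theta K$ is compact, then $\tilde i(a)\mapsto\kappa_\theta a$ extends to a surjective ring homomorphism $\mc R\to H^*_{CR}(X)$. Its kernel consists of those $f$ for which $\Tr_\theta(f\mc R)$ vanishes at $x=0$.
\end{corollary}

\begin{proof}
The Kirwan map is onto on each sector \cite{K1}. In particular $H^*_{CR}(X)$ is commutative. For any polynomial $P$, the theorem and \S\ref{ob} give
$$\Tr_\theta P(\tilde ia_1,\dots,\tilde ia_n)|_{x=0}=\int_XP(\kappa_\theta a_1,\dots,\kappa_\theta a_n).$$
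By Poincar\'e duality, $P(\kappa_\theta a_1,\dots,\kappa_\theta a_n)$ is zero if and only if $P(\tilde ia_1,\dots,\tilde ia_n)$ lies in the stated ideal.
\end{proof}

\section{Symplectic reduction for compact groups and wall crossing}\label{wall}
Now let $G$ be any compact Lie group, and let $M$ be a Hamiltonian $G$-manifold with proper moment map. We freely replace $M$ by the preimage of a small invariant ball about $0\in\mf g^*$.

\subsection{Structure of the wall}\label{str}
We recall the partial desingularization \cite{K2} in its symplectic form \cite[\S\S3--4]{MS}. Suppose that $0$ is a singular value. Among the identity components of stabilizers on $\mu^{-1}(0)$, choose one of maximal dimension. Call it $K$, and let $L$ be its normalizer. Then $Y=\mu^{-1}(0)^K$ is a compact manifold on which $L/K$ acts locally freely. The quotient $F=[Y/(L/K)]$ is a symplectic orbifold, which we call the \emph{centre}.

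The nontrivial $K$-isotypic parts of the symplectic slices form an $L$-equivariant Hermitian bundle $N\to Y$. Let $\mu_N:N\to\mf k^*$ be its fibrewise moment map. By the constant rank embedding theorem \cite{SL,MS}, a neighbourhood of $GY$ is identified with a neighbourhood of the zero section in
\begin{equation}\label{nf}
G\times_L(\mf k^\perp\times N),\qquad\mu[g,\beta,v]=\mathrm{Ad}^*_g(\beta+\mu_N(v)).
\end{equation}
In this model the scalar circle acts on $N$ with moment map $|v|^2$.

Fix a small $\rho>0$, and shrink $M$ so that the tube $\{|v|^2\le2\rho\}$ is closed in it. The blow-up $\tilde M$ is obtained by removing $\{|v|^2<\rho\}$ and collapsing the scalar orbits on the boundary. It is again a Hamiltonian $G$-manifold. Let $E$ be the exceptional divisor. Let $\pi:\tilde M\to M$ be a blow-down map which is radial in the tube and is the identity near its boundary and outside it.

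Suppose that $\mu_N(v)=0$ and that $\eta\in\mf k$ preserves the line $\C v$. Then $\eta v=0$, because $\langle\mu_N(v),\eta\rangle=0$. So on the zero level, the stabilizers of $v$ and of its image in $E$ have the same identity component. The blow-up therefore removes the conjugacy class of $K$ from the finite list of such identity components, and adds none. After finitely many blow-ups, $0$ is a regular value.

For $a\in H^*_{G,CR}(M)$, define $\tilde a\in H^*_{G,CR}(\tilde M)$ as follows. On the components of $\tilde M^g$ contained in $E$ put $\tilde a_g=0$, and on the others put $\tilde a_g=\pi^*a_g$. In formulas on a later centre, $a$ stands for its iterated transform.

\subsection{Equivariant set-up on a centre}\label{setup}
Choose a closed connected subgroup $C\subset L$, commuting with $K$, such that $K\times C$ is a finite cover of the identity component of $L$. Then $\hat F=[Y/C]\to F$ is an orbifold covering, of degree $\delta=|\pi_0L|/|K\cap C|$. We write $\int_F$ for $\delta^{-1}\int_{\hat F}$.

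Over a component of $\hat F$, the bundle $N$ has a fixed representation $V$ of $K$ as its fibre, and its structure group is the group $U$ of \S\ref{res}. The restrictions $a_g|_Y$, for $g\in K$, form an element $a|_Y$ of $H^*(\hat F)\otimes H^*_{K,CR}(V)$. We extend $\tilde i$, $\Res$ and $\Tr$ linearly over $H^*(\hat F)$, and put
$$\tilde i_F(a)=\tilde i(a|_Y).$$
A level $p\in\mf g^*$ is restricted to $\mf k$ without comment.

Let $\Phi(x)$ be a $U$-equivariant integral as in \S\ref{res}. Replace every $x_j$ by $x_j+y$, where $y$ is the parameter of the scalar circle, and expand at $y=\infty$. The coefficients are invariant polynomials, so they define characteristic classes of $N$ on $\hat F$. The resulting series is the circle-equivariant fibre integral for the associated bundle over $\hat F$. This follows by localizing to the fixed set of the circle, which is a bundle with compact fibres. We write $\CT$ for the coefficient of $y^0$ in this series.

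For a closed tuple $\bg$ in $L$, let $K_\bg$ be the identity component of $K\cap Z(\bg)$. The same definitions apply with $(Y,L,K,N)$ replaced by $(Y^\bg,L\cap Z(\bg),K_\bg,N^\bg)$, and we call the resulting orbifold $F_\bg$. On $F_\bg$ we take $\Theta_\bg$ to be the Chern class of $\Ob_\bg(TF+N-\mf k_\C)$ as in \S\ref{ob}, with the scalar circle acting on $N$. It is a polynomial in $y$.

\subsection{The effect of one blow-up}
Let $p$ be invariant, and suppose that $(0,p]$ consists of regular values. By \eqref{nf} and homogeneity, $p$ is a regular value of $\mu_N$ on every fibre. So the \emph{linear model}
$$N_p=[\mu_N^{-1}(p)/L]$$
is an orbifold. The scalar circle acts on it with compact fixed set. We pull the classes $a_i$ back from $Y$, where the circle acts trivially. Localization then defines $\langle a_1,\dots,a_n\rangle_{N_p}\in\Q[y,y^{-1}]$.

\begin{prop}\label{blow}
After $p$ is multiplied by a sufficiently small positive number, $(0,p]$ consists of regular values for $\tilde M$. Moreover, with $\tilde X_p=\tilde M\qu_pG$,
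$$\langle a_1,\dots,a_n\rangle_{X_p}-\langle\tilde a_1,\dots,\tilde a_n\rangle_{\tilde X_p}=\CT\,\langle a_1,\dots,a_n\rangle_{N_p}.$$
\end{prop}

\begin{proof}
Scale $p$ so that the fixed set of the circle on $N_p$ lies in $\{|v|^2<\rho\}$. Then $L\times S^1$ acts locally freely where $|v|^2\ge\rho$ and $\mu_N(v)\in(0,p]$. This gives the first assertion.

By \eqref{nf}, the part $X^{\rm in}$ of $X_p$ inside the tube is the part $\{|v|^2\le2\rho\}$ of $N_p$. Write $X_p=X^{\rm out}\cup X^{\rm in}$ and $\tilde X_p=X^{\rm out}\cup\tilde X^{\rm in}$. Choose almost complex structures on $M$ and $\tilde M$ which are circle-invariant in the tube and agree near its boundary and outside it.

Discard the components of multisectors of $\tilde X_p$ on which some $g_i$ acts nontrivially on the normal line of $E$. They contribute nothing, by the definition of $\tilde a_i$. Glue the remaining multisectors of $X^{\rm out}$, $X^{\rm in}$ and $\tilde X^{\rm in}$ along their common boundary. The tangent bundles glue, and so do the maps to $[M^\bg/Z(\bg)]$ given by inclusion and by $\pi$. So both integrands in \eqref{npt} are restrictions of a single class on the glued space. The left side of the formula is therefore the integral of this class over the remaining multisectors of the closed oriented orbifold
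$$S=X^{\rm in}\cup(-\tilde X^{\rm in}).$$

The circle acts on $S$ and on the glued bundle. The tube retracts to $GY$, so the classes $a_i$ on $S$ are pulled back from there. Thus the integrand has an equivariant extension. Its integral is a polynomial in $y$, and the constant term is the number we want.

We compute this polynomial by localization. The fixed points in $X^{\rm in}$ give $\langle a_1,\dots,a_n\rangle_{N_p}$. The fixed set in $\tilde X^{\rm in}$ is $E\qu_pG$. The circle acts trivially on $E$ and on $TE-\mf g_\C$. On the multisectors that we have kept, $\bg$ acts trivially on the normal line $\mc O(E)$, so this line does not contribute to $\Ob_\bg$. The integrand therefore restricts to a class $c$ independent of $y$. The contribution of $E$ is a sum of terms
$$-\int\frac c{y+c_1(\mc O(E))},$$
and these contain only negative powers of $y$.
\end{proof}

\subsection{Wall crossing of the Chen-Ruan product}

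\begin{theorem}\label{main}
Let $G$ be a compact Lie group and $M$ a Hamiltonian $G$-manifold with proper moment map $\mu$. Let $p,q\in\mf g^*$ be nonzero and invariant, and suppose that $(0,p]$ and $(0,q]$ consist of regular values. For $a_1,\dots,a_n\in H^*_{G,CR}(M)$, put
$$J=\langle a_1,\dots,a_n\rangle_{X_q}-\langle a_1,\dots,a_n\rangle_{X_p}.$$
Let $F$ run over the successive centres of \S\ref{str}. Then
\begin{equation}\label{general}
J=\sum_F\sum_{(\bg)}\int_{F_\bg}\CT\big(\Res^{K_\bg}_q-\Res^{K_\bg}_p\big)\frac{a_{1,g_1}\cdots a_{n,g_n}\Theta_\bg}{e(N^\bg)} .
\end{equation}
Here $(\bg)$ runs over the conjugacy classes of closed tuples in $L$, and almost all terms vanish. If every infinite stabilizer on $\mu^{-1}(0)$ is connected, then
\begin{equation}\label{connected}
J=\sum_F\int_F\CT\,(\Tr_q-\Tr_p)\big(\tilde i_F(a_1)\cdots\tilde i_F(a_n)\big).
\end{equation}
\end{theorem}

\begin{proof}
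Since $\mu$ is proper, \eqref{npt} is constant along a path of invariant regular values. The residues are unchanged by positive scaling of the level. So we may take $p$ and $q$ small enough for Proposition \ref{blow} to apply at every stage. After the last stage $0$ is regular, and the $n$-point functions at $p$ and $q$ agree. Therefore
\begin{equation}\label{local}
J=\sum_F\CT\big(\langle a_1,\dots,a_n\rangle_{N_q}-\langle a_1,\dots,a_n\rangle_{N_p}\big).
\end{equation}

The multisectors of $N_p$ are the orbifolds $[(N^\bg\cap\mu_N^{-1}(p))/(L\cap Z(\bg))]$, and only finitely many are nonempty. After the covering of \S\ref{setup}, each is a bundle over $\hat F_\bg$ whose fibre is the quotient of a fibre of $N^\bg$ by $K_\bg$. Integrating over the fibre by \eqref{resK} gives \eqref{general}.

For \eqref{connected}, note that blowing up may create disconnected stabilizers. We therefore use the following property of a class $a$.
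\begin{itemize}
\item[$(*)$] Let $m\in\mu^{-1}(0)$ have infinite stabilizer $G_m$, and let $g\in G_m$ lie outside its identity component. Then $a_g$ vanishes on the component of $M^g$ through $m$.
\end{itemize}
On the original manifold $(*)$ holds vacuously. We check that it passes from $a$ to $\tilde a$. Let $\tilde m\in\tilde M$ and $g$ be as in $(*)$. We may assume that the component of $\tilde M^g$ through $\tilde m$ is not contained in $E$. Then $\tilde m$ is represented by a point $m\in\mu^{-1}(0)$ outside $\{|v|^2<\rho\}$ which is fixed by $g$. By \S\ref{str}, the stabilizers of $m$ and $\tilde m$ have the same identity component. A radial segment in $M^g$ joins $m$ to $\pi(\tilde m)$. So $\pi^*a_g$ vanishes on the component through $\tilde m$.

Thus $(*)$ holds at every stage. The stabilizers of points of $Y$ have identity component $K$. So only tuples in $K$ contribute to $\langle a_1,\dots,a_n\rangle_{N_p}$. The union of their multisectors is
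$$\big[\{(v,\bg)\in\mu_N^{-1}(p)\times K^n:\ g_iv=v,\ g_1\cdots g_n=1\}\big/L\big].$$
Replacing $L$ by $K\times C$ multiplies integrals by $\delta$. It turns this space into a bundle over $\hat F$ with structure group $U$, whose fibre is the union of the multisectors of $V\qu_pK$ occurring in \eqref{npt}. Since $K$ acts trivially on $TF$, the obstruction bundle is that of the fibre. By Theorem \ref{linear} and \S\ref{setup}, the fibre integral is the expansion of $\Tr_p(\tilde i_F(a_1)\cdots\tilde i_F(a_n))$. Substituting this in \eqref{local} gives \eqref{connected}.
\end{proof}

\begin{remark}
Let $G=S^1$ and $p<0<q$. The hypothesis of \eqref{connected} is automatic, and the only centre is the fixed set in $\mu^{-1}(0)$. If $a_i$ belongs to $g_i=\exp\eta_i$ and $\prod g_i=1$, only $\lambda=-\sum\eta_i$ occurs in \eqref{trace}. Then
$$t(\lambda)\prod_it(\eta_i)=\prod_j\ell_j^{\sum_i\{w_j(\eta_i)\}},$$
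where braces denote fractional parts. This is the product of the twist factors of \cite{CH}. The operator $\Res_q-\Res_p$ takes the coefficient of $u^{-1}$ at $u=\infty$. The result is a polynomial in $x$, so $\CT$ merely evaluates it on Chern roots. For $n=3$ we recover \cite[Theorem 4.3]{CH}, with its right side read as the coefficient of $u^{-1}$.
\end{remark}

\section{Examples}\label{ex}

\subsection{Binary cubics}
Let $G=U(2)$ act on $M=\mathrm{Sym}^3\C^2\otimes\det^{-1}$. The weights are $2u_1-u_2$, $u_1$, $u_2$ and $2u_2-u_1$. The wall $\mu^{-1}(0)$ is the origin. For negative multiples $p$ of the trace, $X_p$ is empty. For positive multiples $q$, the cubics with distinct roots form a single orbit, and $X_q=BS_3$. All quotients involved are compact, so we put $x=0$. For $f$ homogeneous of degree $-2$, $\Res_qf$ is the sum of the residues of $f(u,1)$ at $u=0$ and $u=\frac12$.

Let $a$ and $b$ be the classes $1$ on the sectors of a transposition and of a $3$-cycle. Take $\eta=(0,-\frac12)$ and $\eta=(-\frac13,-\frac23)$ respectively, and record $\bar\eta$ by its trace. The twist factors are
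$$Q^{-1/2}\frac{u_2(2u_2-u_1)}{u_2-u_1},\qquad Q^{-1}\frac{u_1u_2(2u_2-u_1)}{u_2-u_1}.$$
Hence $\tilde i(a)=2Q^{-1/2}(u_1+u_2)$ and $\tilde i(b)=3Q^{-1}u_1u_2$. Only $\lambda=(1,1)$ contributes to the trace of $\tilde i(a)^2\,\tilde i(b)$, and \eqref{connected} gives
$$\langle a,a,b\rangle_{X_q}=\frac12\big(\Res_{u=0}+\Res_{u=1/2}\big)\frac{-12(u^2-1)^2}{u(2u-1)^2(2-u)^2}=\frac{-3+5}2=1 .$$
This agrees with the direct count. There are six triples in $S_3$ of orders $(2,2,3)$ with product $1$, and $|S_3|=6$. None of these triples lies in a torus.

\subsection{No formula at the fixed points of a maximal torus}
Let $G=SO(3)\times S^1$, with maximal torus $T$. Let $a$ and $b$ be the classes $1$ on the fixed sets of the rotations of orders $2$ and $3$ in $SO(3)$. By the \emph{data} of a component of $M^T$ we mean its isomorphism type as a symplectic manifold with a $T$-equivariant complex normal bundle, together with its moment value. The classes $a$ and $b$ restrict to $1$ on every such component.

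\begin{theorem}\label{nofixed}
There is no function of these data whose sum over the components of $M^T$ equals the jump of $\langle a,a,b\rangle$ at $0$ for every connected projective Hamiltonian $G$-manifold $M$ as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $SO(3)=PU(2)$ act on $\PP^3=\PP(\C^2\otimes\C^2)$ through the first factor. Let a finite subgroup $\Gamma\subset PU(2)$ act through the second. The quadric of rank one tensors is ruled by the disjoint lines $\PP(\C^2\otimes v)$, $v\in\PP^1$. Choose three $\Gamma$-orbits $O_1,O_2,O_3\subset\PP^1$ which contain all points with nontrivial stabilizer, and let $r_i$ be the orders of their stabilizers. By the Riemann--Hurwitz formula, $\sum|O_i|=|\Gamma|+2$.

Blow up the corresponding lines, and let $E_i$ be the union of the exceptional divisors over $O_i$. The group $\Gamma$ acts freely off these divisors. The stabilizer of each divisor is cyclic and fixes it pointwise. So the quotient $M_\Gamma$ is a smooth projective threefold.

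Let $h$ be the hyperplane class. The class $\omega=h-\sum b_iE_i$ is ample when all $b_i>0$ and $\sum b_i|O_i|<1$. To see this, embed the blow-up in $\PP^3\times\prod\PP^1$ by the projections from the lines. For rational $b_i$, choose an invariant K\"ahler form on $M_\Gamma$ whose class pulls back to $\omega$. Suppose also that all $b_i<\frac12$. Then $2\omega$ is the class of the proper transform of the quadric plus $\sum(1-2b_i)E_i$. This invariant effective divisor is supported exactly on the complement of the open orbit $PGL_2(\C)/\Gamma$. Because there is an open orbit, invariant sections are unique up to scale. So the open orbit is the semistable set, and $M_\Gamma\qu_0SO(3)=B\Gamma$.

Let $e_\pm\in\C^2$ be the weight vectors of the maximal circle of $SO(3)$, with weights $\pm\frac12$. The fixed set of this circle on $M_\Gamma$ consists of two spheres and six points. The spheres come from the lines $\PP(e_\pm\otimes\C^2)$, each of which meets every blown up line once. They have moment values $\pm\frac12$ and normal weights $\mp(1,1)$. Their normal bundles have degree $(2-\sum|O_i|)/|\Gamma|=-1$, and their area is
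$$\frac1{|\Gamma|}-\sum_i\frac{b_i}{r_i}.$$
Each $O_i$ gives two isolated fixed points, with moment values $\pm(\frac12-b_i)$ and weights $\mp(1,-1,r_i)$.

We make the following four choices, all of which satisfy the inequalities above.
$$\begin{array}{c|c|c|c}
\Gamma&(r_1,r_2,r_3)&30\,(b_1,b_2,b_3)&\text{area}\\\hline
S_3&(2,2,3)&(3,3,3)&1/30\\
1&(1,1,1)&(11,11,3)&1/6\\
\Z_2&(2,2,1)&(3,3,11)&1/30\\
\Z_3&(3,3,1)&(3,3,3)&1/6
\end{array}$$
The two disjoint unions
$$M_{S_3}\sqcup M_{S_3}\sqcup M_1,\qquad M_{\Z_2}\sqcup M_{\Z_2}\sqcup M_{\Z_3}$$
have the same list of areas and the same list of pairs $(r_i,b_i)$. Hence their fixed components have the same data.

Multiply each $M_\Gamma$ by a sphere on which the factor $S^1$ acts by rotation, with moment image $[0,1]$. The quotient by $G$ at a small invariant level is empty below $0$ and is $B\Gamma$ above $0$. The jump of $\langle a,a,b\rangle$ is therefore $1$ for $\Gamma=S_3$ and $0$ for the other three groups. The total jumps of the two unions are $2$ and $0$, although their data agree.
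\end{proof}

In this example the wall is a single orbit with stabilizer $\Gamma\times S^1$, and $K=S^1$. No nontrivial rotation lies in $K$, so $\tilde i_F(a)=\tilde i_F(b)=0$. Thus \eqref{connected} fails for $\Gamma=S_3$, and the jump comes entirely from a non-commuting triple in \eqref{general}.

\end{document}
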